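\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Bl}{{\rm Bl}}
\newcommand{\Sing}{{\rm Sing}\,}
\newcommand{\Pic}{{\rm Pic}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotically log Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A projective manifold $X$ with a smooth irreducible divisor $D$ is {\it asymptotically log Fano} if $-K_X-(1-\beta)D$ is ample for all small $\beta>0$. This is the cohomological condition needed for K\"ahler metrics of positive Ricci curvature with arbitrarily small cone angle along $D$. Cheltsov and Rubinstein \cite{CR15} introduced the notion and classified the surfaces. The classification of threefolds is part of Problem 8.8 in \cite{Ru14}, and \cite{MG24} records it as open even for irreducible $D$. Put $A=-K_X-D$. The two extreme cases are classical. If $A$ is trivial, then $X$ is a Fano threefold (Iskovskikh, Mori--Mukai, see \cite{IP99}). If $A$ is ample, the pairs were classified by Maeda \cite{Ma86}. This paper treats arbitrary $A$.

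The divisor $A$ is semiample and defines the {\it log anticanonical morphism} $\psi\colon X\to Z$. As noted in \cite{MG24}, the difficulty in dimension three is that contractions lead to singular varieties. We show that only three kinds of singular points occur on $Z$, and we classify the pairs according to $\dim Z$.

The main case is $\dim Z=3$, that is, $A$ big. After a reduction in section 3, Theorem~\ref{resol} gives all ways of recovering $(X,D)$ from $(Z,\psi(D))$. The singular pairs $(Z,\psi(D))$ are classified in Theorem~\ref{models}: there are eleven basic types, and the others are ordinary or weighted blow-ups of four of them in points of the boundary. Together the two theorems give a biregular classification. By \cite{Fj16}, none of these pairs has K\"ahler--Einstein edge metrics of small rational angle $\beta$.

Section 6 deals with $\dim Z=1,2$. If $Z$ is a surface, it is one of six surfaces of minimal degree, and $X$ is an explicit conic bundle up to two kinds of blow-ups in fibers (Theorem~\ref{conic}). If $Z$ is a curve, then $D$ is a rational elliptic surface or the product of $\PP_1$ and an elliptic curve, and $X$ is a blow-up of one of the del Pezzo fibrations in Theorem~\ref{dp}. This last result is a structure theorem and is less explicit than the others: the centers are restricted by a fiberwise ampleness condition which we do not enumerate, and we give no equations for fibers of degree $5$ and $6$. Reducible boundaries, which \cite{Ru14} also allows, are not considered.

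\section{Preliminaries}

We work over $\CC$. We write $\PP(\sE)={\rm Proj}({\rm Sym}\,\sE)$, with tautological class $\xi$. The class of a fiber of a map to $\PP_1$ is $F$. A {\it del Pezzo surface} is normal, with Du Val singularities and ample anticanonical class. The threefold singularities
\[x^2+y^2+z^2+w^2=0,\qquad x^2+y^2+z^2+w^3=0,\qquad \CC^3/\pm1\]
are called {\it node}, {\it cusp} and {\it half-point}.

Let $V$ be a terminal threefold and $S$ a prime divisor with $K_V+S$ Cartier. By \cite[5.50, 5.51]{KM98}, $S$ is normal with Du Val singularities if and only if $(V,S)$ is plt. The pair is then canonical, since its discrepancies are integers. So this condition passes in both directions through birational morphisms of such pairs which are crepant and do not contract the boundary. We use this without further mention.

For the induction it is convenient to allow such singularities on $D$. An {\it ALF pair} is a smooth projective threefold $X$ with a normal prime divisor $D$ having at most Du Val singularities, such that $A+\beta D$ is ample for $0<\beta\ll1$.

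\begin{lemma}\label{crit}
$(X,D)$ is ALF if and only if $A=\psi^*H$ for a contraction $\psi\colon X\to Z$ and an ample Cartier divisor $H$, and $-K_X$ is $\psi$-ample.
\end{lemma}

\begin{proof}
If the pair is ALF, then $A$ is nef and $(X,(1-\beta)D)$ is a klt log Fano pair. The base point free theorem gives $\psi$ and $H$. Over $Z$ we have $A+\beta D\equiv-\beta K_X$, and both directions follow.
\end{proof}

In particular the Mori cone of $X$ is polyhedral, $X$ and $Z$ are rationally connected \cite{Zh06}, and $H^i(X,\sO_X)=0$ and $R^i\psi_*\sO_X=0$ for $i>0$. A curve or a ray is {\it vertical} if $\psi$ contracts it. Other curves are {\it horizontal}. An irreducible vertical curve of anticanonical degree $1$ is called {\it short}.

Besides Mori's classification of extremal rays on smooth threefolds \cite[3.3--3.5]{Mo82}, we need three results. In each of them $V$ is a projective threefold with terminal singularities and $L$ is an ample Cartier divisor.

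\begin{theorem}[{\cite[Theorem 1.1]{AT14}}]\label{AT}
Let $V$ be $\QQ$-factorial and $R$ an extremal ray with $(K_V+L)\cdot R<0$. If the contraction of $R$ is birational, it is the weighted blow-up of a smooth point with weights $(1,1,b)$ for some $b\ge1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.1]{AW93}}]\label{AW}
Let $\phi$ be the contraction defined by a nef divisor $K_V+\tau L$, with $\tau>0$ rational. Then $\phi^*\phi_*L\to L$ is surjective along every fiber of dimension less than $\tau+1$.
\end{theorem}

\begin{theorem}[\cite{Sh89}, \cite{Sa96}]\label{index}
Let $-K_V\equiv rL$ with $r>1$.
\begin{enumerate}
\item If $V$ is Gorenstein and $r\geq3$ is an integer, then $(V,L)$ is $(\PP_3,\sO(1))$ or a quadric in $\PP_4$ with $\sO(1)$.
\item If $K_V$ has Cartier index $2$ and $L$ is primitive in $\Pic(V)$, then $L=\sO(2)$ and $V$ is $\PP(1,1,1,2)$, with $r=5/2$, or one of the hypersurfaces
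\[V_3\subset\PP(1,1,1,1,2),\quad V_4\subset\PP(1,1,1,2,2),\quad V_6\subset\PP(1,1,2,2,3),\]
with $r=3/2$. The subscript is the degree.
\end{enumerate}
\end{theorem}

If $-K_V\sim2L$, then $V$ is a {\it del Pezzo threefold} of degree $L^3$. These are the sextics in $\PP(1,1,1,2,3)$, the quartics in $\PP(1,1,1,1,2)$, cubics, intersections of two quadrics, linear sections of ${\rm Gr}(2,5)$ and of $\PP_2\times\PP_2$, and the manifolds $(\PP_1)^3$, $\Bl_p\PP_3$, $\PP_3$; see \cite{Fu90} and \cite[Theorem 1.2]{KP22}.

\section{Reduction to primitive pairs}

This section adapts the reduction of Mori and Mukai \cite{MM83} to the relative situation over $Z$.

A {\it boundary blow-up} $\sigma\colon(X,D)\to(X',D')$ is the blow-up of a smooth connected curve $\Gamma\subset D'$, with $D=\sigma^*D'-E$ the strict transform. It is crepant. Suppose both pairs are ALF, so that they have the same $Z$. For an irreducible vertical curve $B\ne\Gamma$ in $X'$ with strict transform $\tilde B$ we have
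\begin{equation}\label{meet}
E\cdot\tilde B<-K_{X'}\cdot B .
\end{equation}
In particular {\it $\Gamma$ meets no short curve other than itself.} Moreover, if $\Gamma$ is rational with normal bundle $\sO(a)\oplus\sO(b)$, $a\ge b$, then the minimal section of $E$ has anticanonical degree $b+2$. Hence
\begin{equation}\label{normal}
-K_X|_E\ \text{ is ample}\iff b\ge-1 .
\end{equation}

An ALF pair is {\it primitive} if it is not a boundary blow-up of an ALF pair. Every ALF pair comes from a primitive one by a chain of boundary blow-ups of ALF pairs. We call a divisor $E$ {\it punctual} if $\psi(E)$ is a point and $(E,\sO_E(E))$ is $(\PP_2,\sO(-1))$, $(\PP_2,\sO(-2))$ or $(Q,\sO(-1))$, with $Q\subset\PP_3$ an irreducible quadric.

\begin{lemma}\label{punctual}
On a primitive pair, the exceptional divisor of every birational vertical extremal ray is punctual. Distinct punctual divisors are disjoint.
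\end{lemma}

\begin{proof}
By Mori's list we need only consider the blow-up $\sigma\colon X\to X'$ of a smooth curve $\Gamma$. The divisor $D\equiv_Z-K_X$ has degree $1$ on the fibers of $\sigma$, so $\sigma$ is a boundary blow-up. Every vertical curve $B\neq\Gamma$ has $-K_{X'}\cdot B\ge-K_X\cdot\tilde B>0$. The cone of vertical curves of $X'$ is polyhedral, and $(X',D')$ is not ALF. Hence $\Gamma$ is vertical and $K_{X'}\cdot\Gamma\ge0$. Now $0<K_X^2\cdot E=-K_{X'}\cdot\Gamma+2-2g(\Gamma)$ shows that $\Gamma$ is rational. Its normal bundle has $a+b\le-2$, so $a=b=-1$ by \eqref{normal}. Thus $E$ is punctual.

If two punctual divisors $E\ne E'$ meet, they share a curve $B$, and $E'\cdot B<0$. But $E'|_E$ is an effective Cartier divisor on a plane or a quadric, so it is nef.
\end{proof}

\begin{proposition}\label{prim}
Let $(X,D)$ be primitive.
\begin{enumerate}
\item If $\dim Z=3$, then $Z$ has only nodes, cusps and half-points, and $\psi$ is the blow-up of a finite set containing $\Sing Z$.
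\item If $\dim Z=2$, then $Z$ is smooth and $\psi$ is a conic bundle.
\item If $\dim Z=1$, then all fibers of $\psi$ are integral. Either $\psi$ is extremal, or $\rho(X/Z)=2$ and both vertical rays define conic bundles over Hirzebruch surfaces.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{punctual}, the sum of the exceptional divisors of the vertical rays is negative on each of these rays. So it contains all vertical curves, and $\psi$ contracts just these disjoint divisors to points. The description of the image points in \cite[3.4]{Mo82} uses only $(E,\sO_E(E))$, and gives the claim.

Now let $\dim Z=1$ or $2$. Suppose there is a birational vertical ray, with divisor $E$. Then $E\cdot R\le0$ for all vertical extremal rays $R$. For birational $R$ this follows from Lemma~\ref{punctual}, and a ray of fiber type contains curves in other fibers. So a vertical curve meeting $E$ lies in $E$, and $E$ is a whole fiber. A curve in a general fiber then specializes to an effective cycle in $E$. It therefore has negative intersection with $E$, which is absurd. Hence all vertical extremal rays are of fiber type.

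(2) Such a ray contains the general fiber of $\psi$. So $\psi$ is extremal and Mori's theorem applies.

(3) A component of a reducible fiber is negative on some vertical curve, hence on a vertical extremal ray, which would be birational. So the fibers are irreducible. They are reduced because $\psi$ has a section \cite{GHS03}. If $\psi$ is not extremal, each vertical ray defines a conic bundle over a smooth surface, which is ruled over $Z=\PP_1$ with irreducible fibers. Hence $\rho(X/Z)=2$.
\end{proof}

\section{The log anticanonical morphism in the big case}

A pair $(Z,S)$ is {\it admissible} if $Z$ is a projective threefold with only nodes, cusps and half-points, $S$ is a normal prime divisor with Du Val singularities containing $\Sing Z$, and $H=-K_Z-S$ is ample and Cartier. Then $-K_S=H|_S$, so $S$ is a del Pezzo surface.

\begin{theorem}\label{resol}
The ALF pairs with $A$ big are exactly the pairs obtained from an admissible pair $(Z,S)$ in the following three steps, where $D$ is the strict transform of $S$.
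\begin{enumerate}
\item[(a)] Blow up a set $\Sigma$ with $\Sing Z\subset\Sigma\subset\Sing S$.
\item[(b)] Blow up the strict transform of a smooth projective curve $C\subset S\setminus\Sing Z$, possibly empty or disconnected.
\item[(c)] For some of the points $p\in\Sigma\setminus(C\cup\Sing Z)$, blow up a line which lies in the exceptional plane over $p$ and in the strict transform of $S$.
\end{enumerate}
The composite $X\to Z$ is $\psi$. The divisor $D$ is smooth if and only if each $p\in\Sing S$ is of one of the following kinds:
\begin{enumerate}
\item $p\in C\setminus\Sigma$, of type $A_1$;
\item $p\in\Sigma\setminus C$, not used in {\rm (c)}, of type $A_1$ or $A_2$;
\item $p\in\Sigma\cap C$, of type $A_1$ or $A_2$, or of type $A_3$ with the strict transform of $C$ passing through the singular point of $\Bl_pS$ over $p$;
\item $p$ is used in {\rm (c)}, of type $A_2$, $A_3$ or $D_4$.
\end{enumerate}
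\end{theorem}

\begin{proof}
{\bf (A) The construction gives ALF pairs.} The blow-up of a node or cusp has discrepancy $1$, and the Cartier divisor $S$ has multiplicity at least $1$ along its exceptional divisor. At a half-point the two numbers are $1/2$ and at least $1/2$. Since $(Z,S)$ is canonical, equality holds. So these blow-ups are crepant, and $S$ has an $A_1$ point at each half-point. In particular $\Sing Z\subset\Sing S$. The other centers are double points of the boundary or curves in it, so the whole construction is crepant.

The threefold $X$ is smooth, and its nontrivial fibers over $Z$ are as follows.
\begin{enumerate}
\item[(i)] Over $\Sing Z$: a plane or a quadric, with $-K_X=\sO(1)$.
\item[(ii)] Over a point of $\Sigma\setminus\Sing Z$ not touched by (b), (c): a plane, with $-K_X=\sO(2)$.
\item[(iii)] Over $C\setminus\Sigma$: a short curve.
\item[(iv)] Over $C\cap\Sigma$: the surface $\FF_1$, whose rulings and minimal section are short.
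\item[(v)] Over a point used in (c): a union $\PP_2\cup\FF_2$. The lines of $\PP_2$ and the rulings and minimal section of $\FF_2$ are short, since the center had normal bundle $\sO(1)\oplus\sO(-1)$.
\end{enumerate}
So $-K_X$ is ample on all fibers, and Lemma~\ref{crit} applies.

{\bf (B) Every ALF pair arises.} The divisor $D$ is $\psi$-ample, so it is not exceptional. Put $S=\psi(D)$. Then $K_X+D=\psi^*(K_Z+S)$. By Proposition~\ref{prim}, $Z$ has the required singularities. They lie on $S$, because their blow-ups have positive discrepancy and are crepant for the pair. So $(Z,S)$ is admissible. Crepancy also forces all the stated incidences with $S$. It remains to see that $\psi$ has the shape (a), (b), (c).

For primitive pairs this is Proposition~\ref{prim}. Suppose $X'$ has this shape, and let $X$ be a boundary blow-up of $X'$ along $\Gamma$. A fiber of type (i), (iv) or (v) is covered by short curves, and each curve in it meets a short curve other than itself. So $\Gamma$ avoids these fibers.

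If $\Gamma$ is horizontal, it also avoids the fibers (iii). It meets a plane (ii) at most once and transversally, since otherwise a line of that plane violates \eqref{meet}. Hence $\Gamma$ is the strict transform of a smooth curve in $Z$, which can be added to $C$.

If $\Gamma$ lies in a plane (ii), it is a line by \eqref{meet}, and we get a step (c). Finally $\Gamma$ may be the fiber (iii) over some $p\in C$. Blowing up $C$ and then this fiber is the same as blowing up $p$ and then $C$: locally both are the subdivision of the cone $\langle e_1,e_2,e_3\rangle$ by $e_1+e_2$ and $e_1+e_2+e_3$. So we add $p$ to $\Sigma$.

{\bf (C) Smoothness of $D$.} The map $D\to S$ is a crepant partial resolution. Step (a) blows up $S$ in $\Sigma$. This resolves $A_1$ and $A_2$. It turns $A_3$ into an $A_1$ point at the intersection of the two exceptional lines, and $D_4$ into three $A_1$ points on the unique exceptional line. In all other cases a singularity worse than $A_1$ remains. Step (c) is impossible over an $A_1$ point, where the exceptional curve is a smooth conic. A boundary blow-up adds exactly one exceptional curve over each singular point of the boundary on its center, and changes nothing else on the boundary. So it resolves exactly the $A_1$ points on its center. This gives the list.
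\end{proof}

\section{The log anticanonical models}

Let $(Z,S)$ be admissible and put $d=K_S^2$. We follow the scheme of the first and second reduction in adjunction theory \cite{BS95}. Let $\tau$ be the smallest number for which
\[K_Z+\tau H=(\tau-1)H-S\]
is nef. Then $\tau$ is rational and $\tau>1$. Let $\phi\colon Z\to W$ be the associated contraction; $S$ is $\phi$-ample. Since $(Z,(1-\epsilon)S)$ is klt log Fano, $\Pic(Z)$ has no torsion, and Cartier divisors which are numerically trivial over $W$ are pull-backs. We call $(Z,S)$ {\it minimal} if $\dim W<3$.

A {\it weighted boundary point} is a smooth point $p\in S$ together with a plane in $T_pZ$ different from $T_pS$. Choose coordinates with $S=\{x=0\}$ and with the plane tangent to $\{z=0\}$. Blowing up the weighted point means blowing up with weights $(1,1,2)$. This creates a half-point, and on $S$ it blows up a subscheme of length two.

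\begin{theorem}\label{models}
The minimal admissible pairs are those in the following list. In each case it is required that $Z$ has only nodes, cusps and half-points and that $S$ is a del Pezzo surface containing them.
\begin{enumerate}
\item $\tau=4$, $d=3$: $Z=\PP_3$ and $S$ is a cubic.
\item $\tau=3$, $d=4$: $Z\subset\PP_4$ is a quadric and $S\in|\sO(2)|$.
\item $\tau=3$, $5\le d\le8$: one of the five $\PP_2$-bundles in Proposition~\ref{curve}(1).
\item $\tau=5/2$, $d=6$: $Z=\PP(1,1,1,2)$ and $S\in|\sO(3)|$.
\item $\tau=2$: $Z$ is a del Pezzo threefold of degree $d$ and $S\in|H|$.
\item $\tau=2$: a quadric bundle as in Proposition~\ref{curve}(2).
\item $\tau=2$: a scroll as in Proposition~\ref{scroll}.
\item $\tau=3/2$, $d=8,6,4,2$: $Z$ is respectively a quadric in $\PP_4$, $V_3$, $V_4$ or $V_6$, and $S\in|\sO(1)|$.
\item $\tau=3/2$, $d=8,6,4,2$: a Veronese fibration as in Proposition~\ref{curve}(3).
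\item $\tau=4/3$, $d=9$: $Z=\PP_3$ and $S$ is a plane.
\item $\tau=5/4$, $d=8$: $Z=\PP(1,1,1,2)$ and $S\in|\sO(1)|$.
\end{enumerate}
The other admissible pairs are obtained from {\rm (8)--(11)}, in a unique way, as follows. In cases {\rm (10)} and {\rm (11)} first blow up $r\ge0$ distinct weighted boundary points. Then blow up $s\ge0$ distinct smooth points of the boundary. The only condition is that the resulting boundary is a del Pezzo surface.

Each of the eleven types is the model of an ALF pair with smooth $D$.
\end{theorem}

The proof occupies the rest of the section. The converse directions rest on the following lemma.

\begin{lemma}\label{ample}
Let $\phi\colon Z\to W$ be a morphism of normal projective varieties and $S$ a $\phi$-ample prime divisor. Let $H\equiv aS+\phi^*L$ with $a>0$ and $L$ ample. If $H|_S$ is ample, then $H$ is ample.
\end{lemma}

\begin{proof}
Clearly $H$ is nef. Let $V\not\subset S$ be a subvariety of dimension $k\geq1$. If $V$ meets $S$, then $H^k\cdot V\ge aH^{k-1}\cdot S\cdot V>0$. Otherwise $\phi|_V$ is finite and $H|_V\equiv\phi^*L|_V$ is ample. Now apply Nakai's criterion.
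\end{proof}

\subsection*{Case A: Blow-ups}

\begin{proposition}\label{bir}
Assume $\phi$ is birational, and put $S_W=\phi(S)$. Then $(W,S_W)$ is admissible with nef value $\tau_W<\tau$. Either $\tau=2$ and $\phi$ blows up distinct smooth points of $S_W$, or $\tau=3/2$ and $\phi$ blows up distinct weighted boundary points.

Conversely, such a blow-up of an admissible pair with $\tau_W<2$, respectively $\tau_W<3/2$, is admissible if and only if $S$ is a del Pezzo surface. The blow-up is then the map $\phi$.
\end{proposition}

\begin{proof}
Since $Z$ need not be $\QQ$-factorial, take a small $\QQ$-factorialization $Z_0\to Z$. Run a minimal model program for $K_{Z_0}$ over $W$, and let $H_i$ be the transform of $H$ on the $i$-th model $Z_i$.

Assume inductively that $H_i$ is Cartier and nef over $W$, with $K_{Z_i}+\tau H_i\equiv_W0$. The next ray has $H_i\cdot R>0$ and $(K_{Z_i}+H_i)\cdot R<0$, and its contraction $\sigma$ is birational. Adding the pull-back of an ample divisor makes $H_i$ ample. So by Theorem~\ref{AT}, $\sigma\colon Z_i\to Z_{i+1}$ is the $(1,1,b)$-blow-up of a smooth point, and the induction continues. Write $H_i=\sigma^*H_{i+1}-cE$. As $E$ has discrepancy $b+1$, we have $0<c=(b+1)/\tau<b+1$. Since $H_i$ is Cartier, $b$ divides $c$. Hence
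\[c=b,\qquad \tau=(b+1)/b .\]
So $b$ is the same in all steps. The first step shows $b\le2$, because $2K_{Z_0}$ is Cartier. On the last model $Z_m$ both $K_{Z_m}$ and $-K_{Z_m}\equiv_W\tau H_m$ are nef over $W$, so $H_m\equiv_W0$.

Read the steps as blow-ups of $Z_m$. Suppose some center lies on an earlier exceptional divisor $E'$, and take the first such center. Before this blow-up $H_i^2\cdot E'=b$. A blow-up at which $E'$ has weighted multiplicity $\nu$ lowers this number by $b\nu$, since $E^3=1/b$. So $H_0^2\cdot E'\le0$ on $Z_0$. This is impossible, as $Z_0\to Z$ is small. Hence the centers are distinct points of $Z_m$.

No curve contracted by $Z_m\to W$ passes through a center, because $H_0$ would be negative on its strict transform. So $Z_m\to W$ is an isomorphism near the centers. Over their images $H_0$ is relatively ample and $Z_0=Z$. Elsewhere $H\equiv_W0$, so $\phi$ is an isomorphism. Thus $\phi$ is the $(1,1,b)$-blow-up of distinct smooth points, and
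\[H=\phi^*H_W-bE,\qquad S=\phi^*S_W-E,\]
where $E$ is now the whole exceptional divisor. The second formula says that $S_W$ has weighted multiplicity $1$ at each center, so the centers are as stated. The first formula and Nakai's criterion show that $H_W$ is ample. Finally $K_W+\tau H_W$ is ample by the definition of $\phi$.

For the converse, the new half-points lie on $S$, and $H=bS+\phi^*(H_W-bS_W)$. The divisor $H_W-bS_W=b(K_W+\frac{b+1}{b}H_W)$ is ample, so Lemma~\ref{ample} applies.
\end{proof}

As the nef value drops, a minimal pair is reached after at most two such reductions. Once the list is known, this proves the statement on non-minimal pairs in Theorem~\ref{models}.

\subsection*{Case B: Fano threefolds}
Let $W$ be a point. If $Z$ is Gorenstein, write $H=aL$ and $S\sim a'L$ with $L$ Cartier and $a,a'$ coprime positive integers. Then $-K_Z=(a+a')L$. If $a+a'=2$ we get (5). Otherwise Theorem~\ref{index}(1) gives (1), (10), (2) and the quadric in (8).

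If $Z$ is not Gorenstein, Theorem~\ref{index}(2) applies to the primitive divisor $L=\sO(2)$ of which $H$ is a multiple. Since $-K_Z-H$ is ample, we get (4), (11) and the remaining cases of (8). The converse is clear in all these cases.

\subsection*{Case C: Scrolls}
For the two remaining cases we use Fujita's ladder method \cite{Fu90} over $W$. Let $\dim W=1$ or $2$, and replace $W$ by a small affine neighborhood of a point. By Theorem~\ref{AW}, $H$ is base point free. A general $T\in|H|$ is smooth and avoids $\Sing Z$, and $-K_T\equiv(\tau-1)H|_T$ is ample over $W$.

Let $P$ be a Weil divisor with $jP\sim H$, and put $R(Z,P)=\bigoplus_{n\ge0}H^0(Z,nP)$. Kawamata--Viehweg vanishing gives $H^1(Z,nP)=0$ for $n\ge-j$, because $\tau>1$. If $w$ is the equation of $T$, which has degree $j$, it follows that
\begin{equation}\label{ladder}
R(Z,P)/(w)=R(T,P|_T).
\end{equation}
So $T\to W$ has connected fibers. Since $w$ is not a zero divisor, a presentation of $R(T,P|_T)$ lifts to one of $R(Z,P)$, with the extra generator $w$.

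Recall that a finite scheme $\Gamma$ on a smooth surface is {\it curvilinear} if its ideal is locally of the form $(x,y^k)$.

\begin{proposition}\label{scroll}
The admissible pairs with $\dim W=2$ are given by the following data:
\begin{enumerate}
\item a smooth projective surface $W$ and a curvilinear scheme $\Gamma\subset W$, possibly empty, such that $S=\Bl_\Gamma W$ is a del Pezzo surface;
\item an ample line bundle $L$ on $W$;
\item an extension
\begin{equation}\label{ext}
0\longrightarrow L\longrightarrow\sV\longrightarrow\sI_\Gamma(-K_W)\longrightarrow0
\end{equation}
whose class in ${\rm Ext}^1(\sI_\Gamma(-K_W),L)\simeq H^0(\sO_\Gamma)$ is, at each point of $\Gamma$, a unit or a nonzero generator of the maximal ideal.
\end{enumerate}
Here $Z=\PP(\sV)$ and $H=\xi$. There is one node over each point at which the class is not a unit, and $Z$ is smooth elsewhere.
\end{proposition}

For trivial $L$, the sequence \eqref{ext} is the one used by Jahnke and Peternell \cite[section 4]{JP08} to describe almost del Pezzo threefolds.

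\begin{proof}
On a general fiber $H$ and $S$ have positive degrees with sum $2$. So $\tau=2$ and $T\to W$ is birational. Its exceptional curves are $(-1)$-curves, and they are disjoint by negative definiteness. Hence $W$ is smooth, and locally $T$ is $W$ or the blow-up of a point. By \eqref{ladder} with $P=H$, the threefold $Z$ is locally $W\times\PP_1$ or
\[\{xu-yv=gw\}\subset W\times\PP_2,\qquad g\in\sO_W .\]
If $g$ is a unit, this is a $\PP_1$-bundle. Otherwise a change of $u$ and $v$ makes $g=0$, and there is a node. Thus $Z=\PP(\sV)$ with $\sV=\phi_*H$. It is Gorenstein, and $H-S=\phi^*L$ with $L$ ample.

The equation of $S$ is linear in the fiber coordinates. In the nodal case $S$ contains the node but not the fiber $\PP_2$, so we can eliminate $u$ or $v$. In all cases $S$ is therefore locally $\{\alpha s+\beta t=0\}\subset W\times\PP_1$. Since $S$ is normal and irreducible, the scheme $\Gamma=\{\alpha=\beta=0\}$ is finite and curvilinear. Pushing forward $0\to H-S\to H\to H|_S\to0$ gives \eqref{ext}.

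Now start from (1) and (2). Since $H^1(K_W+L)=H^2(K_W+L)=0$, the global Ext group is the space of sections of the local one, which is isomorphic to $\sO_\Gamma$. For a class $g$ we locally have
\[\PP(\sV)=\{xu+y^kv+gz=0\},\qquad S=\{z=0\}.\]
If $g$ is a unit, $\PP(\sV)$ is smooth. Let $g$ be a non-unit. If $k=1$, there is a node outside $S$. If $k\ge2$ and $g\in\m^2$, there is a singular line. If $k\ge2$ and $g$ generates $\m$, the only singular point is a node at $(0:1:0)\in S$. This gives condition (3). Finally $K_Z=-2\xi+\phi^*L$ and $S\sim\xi-\phi^*L$, so $H=\xi$. It is ample by Lemma~\ref{ample}.
\end{proof}

\subsection*{Case D: Fibrations over a curve}

\begin{proposition}\label{curve}
The admissible pairs with $\dim W=1$ are the following, subject to the requirement in Theorem~\ref{models}. Here $\sE$ is a vector bundle of degree $e$ on $W=\PP_1$.
\begin{enumerate}
\item $Z=\PP(\sE)$ and $S\in|2\xi+(2-e)F|$, where $\sE$ has splitting type $(1,1,1)$, $(1,1,2)$, $(1,2,2)$, $(2,2,2)$ or $(1,2,3)$. Here $d=e+2$.
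\item $\sE$ has rank $4$ and a subbundle $\sO(l)$ with $l\ge1$, and $e=d+l-2$ with $1\le d\le8$. Then $Z\in|2\xi+(4-d)F|$ and $S=Z\cap\PP(\sE/\sO(l))$.
\item $\sE$ has rank $3$ and a subbundle $\sO$, and $S_0=\PP(\sE/\sO)$. Take reduced conics in $k$ distinct fibers of $\PP(\sE)$, where $0\le k\le3$ and $e+k\le1$. No conic has a component in $S_0$, and the vertices of the singular ones lie on $S_0$. Blow up the conics and contract the strict transforms of the $k$ fibers to half-points. This gives $Z$, with $S$ the transform of $S_0$ and $d=8-2k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The general fiber is a smooth del Pezzo surface whose anticanonical class is the sum of the proportional ample classes $H$ and $S$. So $(F,H|_F)$ is $(\PP_2,\sO(1))$, a quadric with $\sO(1)$, or $(\PP_2,\sO(2))$, and $\tau=3$, $2$ or $3/2$. The smooth surface $T$ is a conic bundle over $W$. Thus $R(T,-K_T)=\sO_W[x,y,z]/(q)$, and all the conics $q=0$ are reduced.

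(1) Let $\tau=3$. Then $T$ is a $\PP_1$-bundle, and \eqref{ladder} gives $Z=\PP(\sE)$ with $\sE=\phi_*H$ ample, say of type $a_1\le a_2\le a_3$. The class of $S$ is $-K_Z-\xi$. In its equation the coefficient of $x_ix_j$ has degree $a_i+a_j+2-e$, and the general conic is smooth. So $x_1$ occurs, which forces $a_2\le2$. If $a_3\ge3$, then $x_1^2$ and $x_1x_2$ do not occur, so $x_2^2$ does. This gives $a_1+a_3\le a_2+2$, hence the type $(1,2,3)$. Otherwise all $a_i\le2$. The converse is clear.

(2) Let $\tau=2$. Locally $H|_T\sim-K_T$, so by \eqref{ladder} $Z$ is a member of some system $|2\xi+cF|$ on $\PP(\sE)$, where $\sE=\phi_*H$. Write $H=S+lF$ with $l\geq1$. The equation of $S$ defines $\sO(l)\subset\sE$, which is a subbundle because $S$ contains no fiber. Adjunction gives $l=e+c-2$, and $d=H^2\cdot S=2e+c-2l=4-c$. Since $S$ is fibered, $d\le8$. The converse follows from Lemma~\ref{ample}.

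(3) Let $\tau=3/2$. Locally over $W$ we have $2S\sim H$ and $S|_T\sim-K_T$. So \eqref{ladder} with $P=S$ gives
\[Z=\{q(x,y,z)=g(t)\,w\}\subset W\times\PP(1,1,1,2).\]
Put $\sE=\phi_*\sO_Z(S)$. Where $g\ne0$ we have $Z=\PP(\sE)$. Over a zero of $g$, the point $(0:0:0:1)$ is not Gorenstein and has index one cover $\{q=g(t)\}$. It is a half-point exactly when the zero is simple, so we may take $g=t$. Then $Z$ is the image of $\PP(\sE)$ under the relative quadrics containing the conic $\{q=t=0\}$. This map blows up the conic and contracts the strict transform of its plane.

The surface $S$ is given by a linear form in $x,y,z$. It contains no component of a fiber exactly when this form vanishes on no fiber of $\PP(\sE)$ and on no component of a conic. A singular conic produces one further singular point of $Z$, a node. It lies on $S$ exactly when the vertex lies on $S_0$. On $S_0$ each modification blows up a scheme of length two and contracts a $K$-trivial curve. So $d=8-2k$ and $k\le3$. Finally
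\[H=2S+(2-e-k)F,\]
and $H-2S$ is the pull-back of an ample divisor if and only if $e+k\le1$. The converse follows from Lemma~\ref{ample}.
\end{proof}

\subsection*{Existence}
It suffices to find in each type a pair for which $Z$ has at most half-points and $S$ is smooth elsewhere. Blowing up $\Sing Z$ then gives an ALF pair with smooth $D$.

In types (1), (2), (4), (5), (8), (10) and (11) take general members. In type (3) the general $S$ is smooth: the system has base points only for the splittings $(1,2,2)$ and $(1,2,3)$, where they lie on $x_2=x_3=0$ and $x_1x_3$ has a constant coefficient. In type (7) take $\Gamma$ reduced.

For type (6) take a smooth del Pezzo surface $S$ with a conic bundle $\pi$. It has an equation $q$ in $\PP(\sE')$, where $\sE'=\pi_*(-K_S)$. Put $\sE=\sO(l)\oplus\sE'$ with $l\geq2$ and $Z=\{q+cw^2=0\}$, where $w$ is the coordinate of $\sO(l)$ and $c$ is a general form of degree $2l+4-d$. Then $Z$ is smooth outside $S$ by Bertini's theorem. It is smooth along $S$, because $S$ is a smooth Cartier divisor.

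For type (9) take $\sE=\sO\oplus\sO(-1)^2$, so that $S_0=\PP_1\times\PP_1$. Choose a very general anticanonical curve $B\subset S_0$ and $k\le3$ very general fibers. In each of them choose a smooth conic through the two points of $B$. The blow-up of $S_0$ in these $2k$ points has nef and big anticanonical class. The classes restricting trivially to $B$ are spanned by the strict transforms of the $k$ rulings, so these are the only $(-2)$-curves. Hence $S$ is a del Pezzo surface. This completes the proof of Theorem~\ref{models}. \qed

\begin{corollary}
If $A$ is big, then $Z$ has at most four non-Gorenstein points. The bound is attained with $D$ smooth.
\end{corollary}

\begin{proof}
Types (1)--(9) have at most three half-points, and ordinary blow-ups create none. A weighted blow-up creates one and lowers $d$ by $2$. So $r\le4$ in case (10) and $r\le3$ in case (11). Four general weighted points in case (10) give a del Pezzo surface of degree $1$ with four $A_1$ points.
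\end{proof}

\section{The fibered cases}

If $Z$ is a point, then $X$ is a Fano threefold and $D$ is an anticanonical K3 surface. Two cases remain.

\subsection*{Case A: Conic bundles}
Conic bundles are not assumed to be extremal here. On $\FF_n$ let $\sigma$ be the minimal section and $f$ a ruling.

\begin{theorem}\label{conic}
Let $\dim Z=2$ and put $L=-K_Z-H$. Then $(Z,H,L)$ is one of the following.
\[
\begin{array}{c|cccccc}
Z&\PP_2&\FF_0&\FF_1&\PP_2&\FF_0&\FF_2\\ \hline
H&\sO(1)&\sigma+f&\sigma+2f&\sO(2)&\sigma+2f&\sigma+3f\\
L&\sO(2)&\sigma+f&\sigma+f&\sO(1)&\sigma&\sigma+f\\
K_D^2&2&4&6&8&8&8
\end{array}
\]
The anticanonical model of $D$ is a double cover of $Z$ branched in a member of $|2L|$. The ALF pairs with this base are exactly those obtained as follows.

Take a bundle $\sE$ of rank $3$ on $Z$ and a smooth threefold $X_0\in|2\xi+L-\det\sE|$ in $\PP(\sE)$ which is flat over $Z$. Take a normal prime divisor $D_0\in|\xi|_{X_0}|$ with Du Val singularities. Blow up some smooth fibers contained in $D_0$. Then, in some of the exceptional quadrics, blow up one curve of the ruling contracted to $X_0$, provided it lies in the boundary.

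Each column contains an unbounded family of pairs with smooth $D$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prim}, $Z$ is a smooth rational surface. The map $D\to Z$ has degree $2$, and $-K_D$ is the pull-back of $H$. So its Stein factorization is the anticanonical model of $D$, and $2H^2=K_D^2\le9$. By the Hurwitz formula the branch curve lies in $|2L|$. It is not empty, as $Z$ is simply connected. Hence $(K_Z+H)\cdot H=-L\cdot H<0$, and $(Z,H)$ has sectional genus $0$. So it is $(\PP_2,\sO(1))$, $(\PP_2,\sO(2))$ or $(\FF_n,\sigma+mf)$ with $m>n$ \cite{Fu90}. The bound $H^2\le4$ gives the table.

A primitive pair is a conic bundle. Suppose $X'$ is obtained from a conic bundle by the two stated kinds of blow-ups. Its fibers are conics, quadrics with one ruling of short curves, or unions $\FF_0\cup\FF_1$. In the last case all rulings and the minimal section of $\FF_1$ are short, since the center had normal bundle $\sO\oplus\sO(-1)$. In particular $-K_{X'}$ is ample over $Z$.

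Let $\Gamma$ be the center of a further boundary blow-up. If $\Gamma$ is horizontal, then by \eqref{meet} it meets only smooth conic fibers, each in at most one reduced point. So it can be blown up first, and this gives a conic bundle again.

Let $\Gamma$ be vertical. It cannot lie in a line pair or in $\FF_0\cup\FF_1$, where it would meet another short curve. Nor is it the support of a double line. In that case its conormal bundle would have degree $1$ and a quotient $\sO(-1)$, contradicting \eqref{normal}. So $\Gamma$ is a smooth conic or a short ruling of a quadric. By induction $X$ has the stated shape.

A conic bundle pair $(X_0,D_0)$ embeds in $\PP(\sE)$, where $\sE$ is the direct image of $\sO(D_0)$. If $X_0\in|2\xi+M|$, then $K_{X_0}+D_0$ is the pull-back of $K_Z+\det\sE+M$. This equals $-H$ exactly when $M=L-\det\sE$. With Lemma~\ref{crit} this proves both directions.

In each column $|2L|$ has a smooth member. Let $\pi\colon D\to Z$ be the corresponding double cover, and put $N=-m\pi^*H$ and $\sE'=\pi_*N$. Then $D\subset\PP(\sE')$ has an equation $q$ of class $2\xi+L-\det\sE'$. For $m\gg0$ choose a general section $c$ of the very ample bundle $L-\det\sE'$. As for type (6) above,
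\[X=\{q+cw^2=0\}\subset\PP(\sO\oplus\sE')\]
is smooth. It is a conic bundle with boundary $D=\{w=0\}$, and $D^3=N^2$ is unbounded.
\end{proof}

\subsection*{Case B: Del Pezzo fibrations}

\begin{theorem}\label{dp}
Let $\dim Z=1$. Then $Z=\PP_1$ and $A=kF$ with $k=1$ or $2$. If $k=1$, the minimal resolution of $D$ is a relatively minimal rational elliptic surface without multiple fibers. If $k=2$, then $D$ is the product of $\PP_1$ and an elliptic curve.

The pair is obtained, by boundary blow-ups which keep $-K$ ample on the fibers, from a fibration with integral fibers of degree $\delta$ in the following list. Here $\sE$ is a vector bundle on $\PP_1$ and $b=2-k-\deg\sE$.
\begin{enumerate}
\item $\delta=9$: $X=\PP(\sE)$ with $\sE$ of rank $3$, and $D\in|3\xi+bF|$.
\item $\delta=8$: $X\in|2\xi+cF|$ with $\sE$ of rank $4$, and $D\sim2\xi+(b-c)F$ on $X$.
\item $\delta\le6$: $\sE=\psi_*\sO_X(D)$ has rank $\delta+1$, and $D$ is defined by a nowhere vanishing section of $\sE$. Moreover:
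\begin{enumerate}
\item for $\delta=5,6$, $X\subset\PP(\sE)$ has anticanonically embedded fibers and $K_X=-\xi-kF$;
\item for $\delta=4$, $X$ is the intersection of members of $|2\xi+cF|$ and $|2\xi+(b-c)F|$;
\item for $\delta=3$, $X\in|3\xi+bF|$;
\item for $\delta=2$, $X$ is a double cover of $\PP(\sE)$ branched in a member of $|4\xi+2bF|$;
\item for $\delta=1$, $X=\{z^2=y^3+\alpha y+\beta\}$ in a $\PP(1,1,2,3)$-bundle, where $\alpha$ and $\beta$ are sections of $(S^4\sE)(4b)$ and $(S^6\sE)(6b)$.
\end{enumerate}
\end{enumerate}
Conversely, every such pair with $X$ smooth and $D$ a normal prime divisor with Du Val singularities is ALF, and so are the stated blow-ups.
\end{theorem}

\begin{proof}
The general fiber of $D\to\PP_1$ is a smooth anticanonical curve in a del Pezzo surface, hence elliptic, and $K_D=-kF$. So the minimal resolution of $D$ is a relatively minimal elliptic surface with $p_g=0$. By Serre duality
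\[h^1(\sO_D)=h^2(X,\sO_X(-D))=h^1(X,\sO_X(-kF))=k-1 .\]
Thus $\chi(\sO_D)=2-k$. This number is nonnegative, so $k\le2$, and the canonical bundle formula excludes multiple fibers. If $k=1$, then $D$ is rational. If $k=2$, there are no singular fibers, so $D$ is a $\PP_1$-bundle over an elliptic curve. Its rulings have $F$-degree $1$, so it is a product.

Now let the pair be primitive and apply Proposition~\ref{prim}(3). If $\psi$ is extremal, then by \cite[3.5]{Mo82} it is a $\PP_2$-bundle or a quadric bundle, or $\delta\le6$. Otherwise let $f_1,f_2$ be the conics of the two rays on a general fiber, and put $m=f_1\cdot f_2$. Then $-K_F\equiv\frac2m(f_1+f_2)$, so $\delta=8/m$. If $m=1$, the map from $X$ to the fiber product of the two Hirzebruch surfaces is finite and birational. It is then an isomorphism, and $X$ is again a quadric bundle.

Let $\delta\le6$. The fibers are integral Gorenstein surfaces with ample anticanonical class. By \cite{HW81} and \cite{Re94}, their anticanonical models are sextics in $\PP(1,1,2,3)$, quartics in $\PP(1,1,1,2)$, or surfaces of degree $\delta$ in $\PP_\delta$, which for $\delta=4$ are intersections of two quadrics. The direct images of the $\sO_X(nD)$, $n\geq0$, commute with base change by relative vanishing. As vector bundles on $\PP_1$ split, we obtain the stated forms. The section defining $D$ has no zeros because $D$ contains no fiber.

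In every case adjunction turns the condition $K_X+D=-kF$ into the stated classes. The converse is Lemma~\ref{crit}.
\end{proof}

\end{document}
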